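\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\kkonium{\textsc{kkonium}}

\begin{document}

\title{\bf \large THE INTERPLAY OF KKONIUM AND COSMIC EXPANSION:\\
ULTRAHIGH-ENERGY PHOTONS AS A PROBE\\ OF A SMALL EXTRA DIMENSION}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Highly excited bound pairs of Kaluza-Klein (KK) modes, called \kkonium, were
proposed as a source of ultrahigh-energy cosmic rays, with their abundance
left open. We show that in a sufficiently cold gas of KK modes they are
formed by Newtonian gravity and cosmic expansion alone, and we derive their
level populations and present burst rate. For such a gas, the Auger photon
data constrain annihilation cross sections more than thirty orders of
magnitude below the reach of smooth-halo searches, and far below the
unitarity bound. If the dark matter is a minimally coupled scalar KK mode,
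created in cold pairs at the start of the radiation era, even purely
gravitational annihilation is excluded for masses from $1.4\times10^{13}$ to
$10^{14}\,$GeV.
\end{abstract}

\section{Introduction}

Ultrahigh-energy cosmic rays (UHECRs) reach energies at which an extremely
small extra dimension could show itself. Gu \cite{Gu03,Gu04} suggested that
they come from Kaluza-Klein (KK) bursts, in which two KK modes of mass
$m\sim10^{12}$--$10^{14}\,$GeV annihilate into zero modes. Free modes meet
too rarely, so he invoked compact objects or a highly excited bound state,
\kkonium. He estimated the size that \kkonium\ would need, and did not
determine how it forms or how much of it exists.

Photon searches have since disfavored such top-down sources as the main
origin of UHECRs. They have also become a very sensitive probe of them. From
Auger data, Das, Murase and Fujii \cite{Das} find that dark matter of mass
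between $10^{11}$ and $10^{15}\,$GeV, decaying into pairs of quarks, leptons
or massive bosons, must have a lifetime
\begin{equation}
\tau\gtrsim10^{30}\,{\rm s}\qquad(95\%\ {\rm C.L.}).
\label{auger}
\end{equation}

In this paper we calculate the abundance of \kkonium\ and thereby apply
Eq.~(\ref{auger}) to KK modes that are individually stable. Let $\sigma$
denote the $s$-wave annihilation cross section times relative velocity. The
table gives the values of $\sigma$, in ${\rm cm^3/s}$, at which exclusion
sets in for visible final states, together with the unitarity bound. The last
three rows are our results. They hold under the assumptions of Sec.~3, where
the coldness parameter $\kappa$ is defined.
\begin{center}
\begin{tabular}{lccc}\hline
$m$ (GeV) & $10^{12}$ & $10^{13}$ & $10^{14}$\\ \hline
smooth halo (order of magnitude) & $10^{-18}$ & $10^{-17}$ & $10^{-16}$\\
unitarity bound in the halo & $10^{-37}$ & $10^{-39}$ & $10^{-41}$\\ \hline
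uncorrelated modes, $\kappa=1$ & $10^{-50}$ & $10^{-56}$ & no limit\\
uncorrelated modes, $\kappa\to0$ & $5\times10^{-53}$ & $2\times10^{-59}$
 & $1\times10^{-65}$\\
pair-created modes & $2\times10^{-56}$ & $2\times10^{-65}$
 & $2\times10^{-74}$\\ \hline
\end{tabular}
\end{center}

\section{Theoretical Challenges for Kaluza-Klein Bursts}

A burst requires two very heavy, and hence very rare, particles to meet.
Earlier work has tried to arrange this with either free or bound particles.

\subsection{Free Modes}

A smooth halo of density $\rho$ converts its mass at the fractional rate
$\rho\sigma/m$. With $\rho\sim1\,{\rm GeV/cm^3}$, Eq.~(\ref{auger}) gives the
first row of the table. This lies about twenty orders of magnitude or more
above the $s$-wave unitarity bound $\sigma\lesssim4\pi/(m^2v)$, where
$v\sim10^{-3}$. Accordingly, the recent analyses of superheavy annihilation
\cite{Dubey,Cirelli} appeal to composite particles or other ways around that
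bound. Dense clumps \cite{Blasi,Berezinsky} and black hole spikes
\cite{spikes} enhance the rate, by an amount that depends on their assumed
abundance and profiles.

\subsection{Bound Modes}

Long-lived bound states as UHECR sources go back to Hill's monopolonium
\cite{Hill}. Dubrovich, Fargion and Khlopov \cite{DFK} pointed out that
superheavy particles created in pairs may stay close enough to bind. They used
a new $U(1)$ force for this. Nielsen, Palessandro and Sloth \cite{NPS}
studied atoms bound by gravity alone, including their decay into UHECRs. They
took these atoms mainly in the ground state, with an abundance that was either
a free parameter or, from freeze-in, too small to give a signal.

It is also known that neighboring primordial black holes leave the Hubble flow
and form binaries \cite{NSTT,AKK}. Mergers of light compact relics formed in
this way have been proposed as sources of energetic particles \cite{AHR,ZV}.
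We take the classical binding mechanism from \cite{NSTT,AKK}, and the idea
of using pair creation from \cite{DFK}. What we add is the quantum level
populations of elementary particles, a bound on their $s$-wave fraction, the
resulting burst rate, and the limits that follow.

\section{Interplay of KKonium and Cosmic Expansion}

We consider a neutral real scalar KK mode of mass $m=1/R$ on an orbifold of
radius $R$. It is stabilized by KK parity and makes up the dark matter. Our
assumptions are the following.
\begin{enumerate}
\item[(i)] Its only long-range force is Newtonian gravity. In particular, the
radion is massive.
\item[(ii)] During a standard radiation era the modes are collisionless and
nonrelativistic, with a Gaussian momentum distribution obeying
$\kappa^2\equiv\langle p^2\rangle/(6mH)\le1$. Here $H$ is the Hubble rate, and
$\kappa$ is constant because $p^2$ and $H$ redshift alike.
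\item[(iii)] External tides are modeled by an isotropic Gaussian field. They
give a pair of principal quantum number $n$ an rms angular momentum $jn$,
with $j\le10^{-2}$. We estimate $j$ in Sec.~3.7.
\end{enumerate}
Only the relation $m=1/R$ refers to the extra dimension, so the results also
apply to other stable superheavy scalars.

We set $\hbar=c=1$, $\alpha=Gm^2$ and $m_{13}=m/10^{13}\,$GeV. Unless units
are shown, lengths and times are measured in the Bohr units
\begin{equation}
a_B=\frac{2}{\alpha m}=5.9\times10^{-15}\,m_{13}^{-3}\,{\rm cm},\qquad
t_B=\frac{2}{\alpha^2m}=2.9\times10^{-13}\,m_{13}^{-5}\,{\rm s}.
\end{equation}
The number density of modes is then $\epsilon\,t^{-3/2}$. Since
$a_B^3/t_B^2=2Gm$ and $H=1/2t$, the Friedmann equation gives
\begin{equation}
\epsilon=\frac{3}{16\pi}\left.\frac{\rho_{\rm DM}}{\rho_{\rm rad}}
\right|_{t_B}=\frac{0.44\,{\rm eV}}{4\pi T_B}
=3.9\times10^{-14}\,m_{13}^{-5/2}.
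\label{eps}
\end{equation}
Here $0.44\,$eV is the dark matter mass per unit entropy, and
$T_B=0.9\,m_{13}^{5/2}\,$TeV is the temperature at $t_B$ for $g_*=106.75$. For
pairs that bind when fewer species are relativistic,
$\epsilon\propto g_{*s}g_*^{-3/4}$ is smaller by up to a factor of two. We use
half the value (\ref{eps}) in all limits.

\subsection{Binding without Radiation}

The relative wave function of a pair well inside the horizon obeys
\begin{equation}
i\partial_t\psi=\left(-\frac12\nabla_r^2-\frac1r+\frac{r^2}{8t^2}\right)\psi .
\label{schr}
\end{equation}
The last term is the cosmic deceleration, $\ddot a/a=-1/4t^2$. It acts as a
trap that weakens with time. The energy of the pair therefore decreases, at
the rate $\langle r^2\rangle/4t^3$, without any emission. The substitution
\[
\psi=t^{-3/4}e^{ir^2/4t}\,\phi({\bf x},s),\qquad
{\bf x}={\bf r}/\sqrt t,\qquad s=\ln t,
\]
turns Eq.~(\ref{schr}) into
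\begin{equation}
i\partial_s\phi=-\frac12\nabla_x^2\phi-\frac{e^{s/2}}{x}\,\phi .
\label{comov}
\end{equation}
In comoving coordinates the pair is free at early times, and its Coulomb
coupling grows exponentially.

Consider the classical pair that starts at rest at comoving separation $x$,
\begin{equation}
\ddot r=-\frac1{r^2}-\frac r{4t^2},\qquad r\to x\sqrt t\quad(t\to0).
\label{class}
\end{equation}
This problem is invariant under
$(x,r,t)\to(\lambda x,\lambda^4r,\lambda^6t)$, so the final semimajor axis is
proportional to $x^4$. The coefficient was obtained numerically in
\cite{AKK}, whose Eq.~(11) gives $0.025\,x^4$ in our units. A Kepler orbit
with action $n$ has semimajor axis $n^2$. Hence
\begin{equation}
n=\nu x^2,\qquad\nu\simeq0.158 .
\label{map}
\end{equation}

As a check, put $r=x\sqrt t\,f(z)$ with $z=4\sqrt t/x^3$. Then
$(z\,d/dz)^2f=-z/f^2$, and
\[
f=1-z-\tfrac12z^2-\tfrac49z^3-\tfrac{71}{144}z^4-\cdots .
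\]
The pair turns around at $z\simeq0.35$. There $r\simeq0.049\,x^4$, close to
the final apocenter $0.05\,x^4$. Level $n$ is thus bound at the time
$t_n\simeq2n^3$.

\subsection{Level Populations}

Setting $x=\lambda x'$ and $s=s'+6\ln\lambda$ in Eq.~(\ref{comov}) gives the
same equation with an effective Planck constant $\lambda^{-2}$. By
Eq.~(\ref{map}), the WKB expansion is therefore an expansion in $1/n$. We work
at its leading order. The comoving momenta acquired during infall are of order
$x$, so an initial wave function with wave numbers $k\ll x$ is a slowly varying
envelope. Its probability is carried along the trajectories (\ref{class}).
The origin causes no loss, because the regular Coulomb solution
$r\psi\propto\sqrt r\,J_1(\sqrt{8r})$ joins incoming and outgoing WKB waves of
equal amplitude.

At $t\gg t_n$ the trajectories form a curve in the action-angle plane of the
radial Kepler problem. The action $\nu x^2$ increases strictly along this
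curve. The WKB wave function in the action representation therefore has a
single branch, and there is no interference. Its squared modulus is the
classical probability per unit action. The $s$-levels lie at integer action,
so level $n$ receives the $s$-wave probability in a shell of radius
$x_n=\sqrt{n/\nu}$ and thickness $dx_n/dn$.

Let $D(x)$ be the number of pairs per particle and per unit comoving volume of
separation, evolved freely up to the binding time. Let $F_n$ be the fraction
of the shell that is in the $s$-wave. The number of \kkonium\ states $ns$ per
particle is
\begin{equation}
N_n=4\pi x_n^2\,\frac{dx_n}{dn}\,D(x_n)F_n
=2\pi\nu^{-3/2}\,D(x_n)\,F_n\,\sqrt n .
\label{pop}
\end{equation}
The highly excited states required in \cite{Gu03} are thus produced by the
expansion itself. We shall discard all levels with $n<10$, where the WKB
approximation is least reliable. This can only lower the signal.

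\subsection{Thermal Motion and Tides}

Only the $s$-wave annihilates at an appreciable rate, so we need a lower bound
on $F_n$. A nearly radial Kepler orbit keeps its direction $\hat{\bf x}$. An
initial relative wave vector ${\bf k}$ and a weak tidal field ${\cal E}_{ab}$
multiply the wave function on the shell by $e^{i\Phi}$, with the eikonal phase
\begin{equation}
\Phi(\hat{\bf x})=x\,{\bf k}\cdot\hat{\bf x}
-\frac12\int dt\,r^2(t)\,{\cal E}_{ab}(t)\,\hat x_a\hat x_b .
\label{phase}
\end{equation}
This is an isotropic Gaussian field on the sphere. Its covariance has the form
$\sum_lc_lP_l(u)$, where $u=\hat{\bf x}\cdot\hat{\bf x}'$ and $c_l\ge0$. The
mean squared angular momentum is the mean squared angular gradient of $\Phi$,
\[
\Lambda=\sum_l l(l+1)\,c_l .
\]
Averaging the $s$-wave probability over the Gaussian field gives
\begin{equation}
F=\left\langle\left|\int\frac{d\Omega}{4\pi}\,e^{i\Phi}\right|^2\right\rangle
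=\frac12\int_{-1}^1du\,\exp\Big\{-\sum_lc_l\,[1-P_l(u)]\Big\}.
\end{equation}
Since $|P_l'|\le l(l+1)/2$ on $[-1,1]$, the sum in the exponent is at most
$\Lambda(1-u)/2$. Therefore
\begin{equation}
F_n\ge\frac{1-e^{-\Lambda_n}}{\Lambda_n}\ge\frac1{1+\Lambda_n}.
\label{F}
\end{equation}
Without tides the first inequality is an equality. It then reproduces the
Gaussian average of $(\sin kx/kx)^2$, the exact $s$-wave fraction of a plane
wave.

\subsection{Uncorrelated and Pair-Created Modes}

We first take a gas with no correlations beyond Bose statistics. It has
$\epsilon/2$ pairs per particle and per unit comoving volume, and
symmetrization doubles the weight of the $s$-wave. Each component of
${\bf k}$ has variance $\kappa^2$. Including the Bose factor in $D$, we have
\begin{equation}
D=\epsilon,\qquad\Lambda_n=\frac{2\kappa^2}{\nu}\,n+j^2n^2
\qquad\text{(uncorrelated).}
\label{U}
\end{equation}

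KK parity, however, requires the modes to be created in pairs. A homogeneous
and isotropic background that creates them from the vacuum, with Bogoliubov
coefficient $|\beta_k|\ll1$, leaves the state
\[
\exp\Big(\tfrac12\sum_{\bf k}\beta_k^*\,
a^\dagger_{\bf k}a^\dagger_{-{\bf k}}\Big)|0\rangle .
\]
This is a dilute gas of pairs, half a pair per particle. Each pair has the
relative wave function $\beta_k^*$, which is a pure $s$-wave. For $m$ above the
Hubble rate, Chung \cite{Chung} found
\[
|\beta_k|^2\simeq\exp\left[-\frac{4}{H_*}\left(m+\frac{p^2}{m}\right)\right],
\]
where $H_*$ is of the order of the Hubble rate at creation. This spectrum is
Gaussian, and it has $\kappa\sim1/4$ if the radiation era follows promptly.

For our second initial state we therefore take minimal Gaussian packets,
created at the start $t_e=1/2H_e$ of the radiation era. We allow
$10^{-2}\le\kappa\le1$ and $10^{-2}\le H_e/m\le1$. The relative momentum now
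equals the momentum of one partner, so its variance per component is
$2\kappa^2$. Free evolution under Eq.~(\ref{comov}) spreads the packet to the
variance
\begin{equation}
b^2=\frac1{8\kappa^2}+2\kappa^2\Delta^2,\qquad
\Delta=\ln\frac{t_n}{t_e}\simeq\ln\frac{8n^3H_e}{\alpha^2m}.
\end{equation}
For our masses and $10\le n\le200$, the levels that matter here, we have
$50<\Delta<90$. Hence $7\le b\le130$. The local wave number of the packet is at
most $x/\Delta\ll x$, so Eq.~(\ref{pop}) applies. The dependence of $b$ on $n$
is of relative order $1/\Delta$, and we neglect it. The packet is spherical, so
the first term of Eq.~(\ref{phase}) is absent. Counting only the binding of
each mode to its own partner,
\begin{equation}
D(x)=\frac{e^{-x^2/2b^2}}{2\,(2\pi b^2)^{3/2}},\qquad\Lambda_n=j^2n^2
\qquad\text{(pair-created).}
\label{P}
\end{equation}
In particular $D(0)\ge1.4\times10^{-8}$, which is much larger than $\epsilon$.
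The reason is that comoving separations grow only logarithmically during the
radiation era.

\subsection{The Rate of Kaluza-Klein Bursts}

We now restore units. For identical particles the width of the level $ns$ is
\begin{equation}
\Gamma_n=\tfrac12\,\sigma\,|\psi_n(0)|^2=\frac{\Gamma_1}{n^3},\qquad
\Gamma_1=\frac{\sigma\alpha^3m^3}{16\pi}.
\end{equation}
With the present age $t_0=4.35\times10^{17}\,$s we define
\begin{equation}
y\equiv\Gamma_1t_0=\frac{\sigma\,m_{13}^9}{2.9\times10^{-60}\,{\rm cm^3/s}} .
\label{y}
\end{equation}
Let $B$ be the branching ratio into visible particles. Each burst consumes two
modes, so dark matter turns into visible energy at the fractional rate
\[
\frac1\tau=2B\sum_nN_n\Gamma_ne^{-\Gamma_nt_0}.
\]
The pairs form long before galaxies do, and so they follow the dark matter
density. Their signal has the spectrum and sky distribution of decaying dark
matter with mass $2m$ and lifetime $\tau$. Equation~(\ref{auger}) therefore
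applies directly.

Inserting Eqs.~(\ref{pop}) and (\ref{F}), and replacing the sum by an integral,
we obtain our main result:
\begin{equation}
\frac{t_0}{\tau}\ge4\pi\nu^{-3/2}\,B\,D(0)\,S(y),\qquad
S(y)=\int_{10}^\infty\!dn\,\frac{D(x_n)}{D(0)}\,
\frac{\sqrt n}{1+\Lambda_n}\,\frac{y}{n^3}\,e^{-y/n^3}.
\label{main}
\end{equation}
Since $4\pi\nu^{-3/2}\simeq200$, the photon data require
\begin{equation}
B\,D(0)\,S(y)\lesssim2.2\times10^{-15}.
\label{crit}
\end{equation}

For $y\ll10^3$ none of the retained levels is depleted. With $j=10^{-2}$,
\begin{equation}
S\simeq
\begin{cases}
0.019\,y & \text{uncorrelated with $\kappa\to0$, or pair-created with $b=130$,}\\
1.0\times10^{-4}\,y & \text{uncorrelated with $\kappa=1$.}
\end{cases}
\label{lin}
\end{equation}
For $y\gg10^3$ the bursts come from $n\sim y^{1/3}$. If $D$ is constant and
$1+\Lambda_n\simeq Cn^q$ in that region, the substitution $w=y/n^3$ gives
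\begin{equation}
S\simeq\frac1{3C}\,\Gamma\!\left(\frac12+\frac q3\right)y^{1/2-q/3},
\label{asym}
\end{equation}
where $\Gamma(\cdot)$ is Euler's function. The cases $q=0,1,2$ describe a cold
gas, thermal suppression and tidal suppression. For a cold uncorrelated gas,
\begin{equation}
\frac1\tau\simeq\frac43\left(\frac\pi\nu\right)^{3/2}B\,\epsilon\,
\sqrt{\frac{\Gamma_1}{t_0}} .
\end{equation}
The flux then grows as $\sqrt\sigma$. No tuning of the size of \kkonium\ is
needed, since the populated levels cover a wide range of lifetimes.

Two more properties of $S$ will be useful. First, keeping only
$y^{1/3}\le n\le\bar n\equiv2y^{1/3}$ and using
$\frac13\int_{1/8}^1w^{-1/2}e^{-w}dw>0.27$, we get
\begin{equation}
S\ge\frac{0.27\sqrt y}{1+\Lambda_{\bar n}}\,\frac{D(x_{\bar n})}{D(0)}
\qquad(y\ge10^3).
\label{low}
\end{equation}
Second, the integrand of $S$, taken with the measure $d\ln n$, is jointly
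log-concave in $\ln n$ and $\ln y$. By Pr\'ekopa's theorem, that marginals of
log-concave functions are log-concave, $\ln S$ is concave in $\ln y$. If two
values of $\sigma$ violate Eq.~(\ref{crit}), then so does every value between
them.

\subsection{Limits on the Cross Section and on the Extra Dimension}

We take $B=1$ and $j=10^{-2}$, and list results for $m=10^{12}$, $10^{13}$ and
$10^{14}\,$GeV in that order.

For uncorrelated modes, Eq.~(\ref{crit}) requires $S\lesssim3.5\times10^{-4}$,
$0.11$ and $35$. For $\kappa\to0$ these values are reached at $y\simeq0.018$,
$6$ and $5\times10^3$. The last figure includes a 15\% tidal reduction of $S$.
For $\kappa=1$ the first two values are reached at $y\simeq3.5$ and
$3\times10^3$, and the third is never reached. Equation~(\ref{y}) converts
these numbers into the entries of the table.

At the two lower masses, the cross section $\sigma=1/m^2$ corresponds to
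$y=4\times10^9$ and $4\times10^{16}$. There Eq.~(\ref{low}) gives $S>0.4$ and
$S>0.9$, even for $\kappa=1$. The whole range from the tabulated value up to
$1/m^2$, the largest cross section considered in \cite{Gu03}, is therefore
excluded. At $10^{14}\,$GeV and $\kappa\to0$, Eq.~(\ref{asym}) with $q=2$ shows
that the excluded range extends to about $10^{-57}\,{\rm cm^3/s}$.

For pair-created modes the signal at small $y$ is weakest for $b=130$.
Equations (\ref{crit}) and (\ref{lin}) show that exclusion sets in at
$By\simeq8\times10^{-6}$, that is, at
\begin{equation}
B\sigma\simeq2.3\times10^{-65}\,m_{13}^{-9}\ {\rm cm^3/s}.
\label{limitP}
\end{equation}
At $y=10^6$, Eq.~(\ref{low}) gives $D(0)S>10^{-8}$ for every $b$ between 7 and
130. The excluded range thus extends at least to $y=10^6$, for any $B\ge0.1$.

Equation (\ref{limitP}) is sensitive enough to test annihilation by gravity
itself. Let the KK mode and the Higgs field be minimally coupled. Graviton
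exchange gives the threshold amplitude
\[
{\cal M}=\frac{8\pi G}{4m^2}
\left(T^{\mu\nu}T'_{\mu\nu}-\tfrac12\,T\,T'\right)
\]
for annihilation into a light real scalar. The stress tensor matrix elements
have only the spatial components $T_{ab}=2m^2\delta_{ab}$ and
$T'_{ab}=2m^2(\delta_{ab}-e_ae_b)$, where ${\bf e}$ is the outgoing direction.
Hence $|{\cal M}|=8\pi Gm^2$, and each real scalar contributes
$|{\cal M}|^2/64\pi m^2=\pi G^2m^2$ to $\sigma$. The four components of the
Higgs doublet give
\begin{equation}
B\sigma=4\pi G^2m^2=6.6\times10^{-67}\,m_{13}^2\ {\rm cm^3/s}.
\label{grav}
\end{equation}
The corresponding visible width of the ground state is
$\alpha^5m/4$.\footnote{Ref.~\cite{NPS} quotes a width four times smaller.
Using that value would raise the lower mass in Eq.~(\ref{window}) by 13\%.}
The width into gravitons is of the same order \cite{NPS}, and we need only
$B\ge0.1$.

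The cross section (\ref{grav}) exceeds (\ref{limitP}) when $m_{13}^{11}>35$,
and $y$ stays below $10^6$ up to $m=10^{14}\,$GeV. Pair-created dark matter
with no interaction other than gravity is therefore excluded for
\begin{equation}
1.4\times10^{13}\,{\rm GeV}\lesssim m\le10^{14}\,{\rm GeV}.
\label{window}
\end{equation}
The corresponding radii are
$2\times10^{-28}\,{\rm cm}\le R\lesssim1.4\times10^{-27}\,{\rm cm}$. The upper
mass is simply the end of the range we have studied.

\subsection{Range of Validity}

Equation (\ref{pop}) is a leading semiclassical result. We have not computed
its corrections in $1/n$, $k/x$ and $1/\Delta$, and we expect the tabulated
limits to hold within a factor of a few. The entry for $\kappa=1$ at
$10^{13}\,$GeV is less certain, because there $S\propto y^{1/6}$. The mass
threshold in Eq.~(\ref{window}) is much more stable. A tenfold reduction of the
flux would raise it by 23\%.

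Order-of-magnitude estimates support assumption (iii) in a standard cosmology.
A tide ${\cal E}$ acting for a time $\delta t$ gives
$j\sim{\cal E}\,\delta t\,n^3t_B$. The levels used above have
$n^3t_B\lesssim10^5\,$s, so they all bind deep in the radiation era. There are
three sources of tides.
\begin{itemize}
\item Curvature perturbations of amplitude $\zeta$ give
${\cal E}\sim\zeta/t^2$. Then $j$ is $\zeta$ times logarithms, or
$j\lesssim10^{-3}$ for a nearly scale-invariant spectrum.
\item Other KK modes give $j\simeq\frac12(4\pi\epsilon x_n^3/3)$ \cite{AKK},
which is below $10^{-3}$ for these levels. The same small number justifies the
two-body treatment.
\item Later structures give ${\cal E}\sim4\pi G\rho$. Even an ambient density
of $10^4\,{\rm GeV/cm^3}$, kept for the age of the universe, gives
$j\lesssim10^{-3}$.
\end{itemize}
We have neglected any refilling of depleted $s$-levels by late tides.
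Transitions by graviton emission have rates of order $\alpha^7m$ or less, which
is below $10^{-15}/t_0$.

The assumptions do not cover every history. Modes produced by thermal
scattering have $\kappa\gg1$. A long matter-like reheating stage with nonlinear
clustering can violate both (ii) and (iii). For $\sigma$ near $1/m^2$, a given
model must also be checked for heating by elastic scattering on the plasma. We
claim no limit when (i)--(iii) fail. Equation~(\ref{window}) requires in
addition the pair-created state and minimal couplings.

\section{Conclusion: a Window on Stable Kaluza-Klein Modes}

The formation of \kkonium\ needs no new force. In a cold gas of KK modes,
gravity binds a pair at comoving separation $x$ into the level
$n\simeq0.16\,x^2$. This fixes the abundance (\ref{pop}) and the burst rate
(\ref{main}), which were left open in the original KK burst model. Stable modes
then look like decaying dark matter, and existing photon data test cross
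sections far below the unitarity bound. For pair-created modes they test
gravitational annihilation, and they exclude most of the upper decade of the
mass range favored in \cite{Gu03}. Just below $1.4\times10^{13}\,$GeV, these
modes can give a photon flux close to the present limit, with the Galactic
anisotropy of decaying dark matter.

\end{document}
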